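\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Schauder estimates for nonlocal equations]{A short proof of the Schauder estimate for concave nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the Schauder estimate of Dong and Zhang for parabolic Bellman equations of order $\sigma\in(0,2)$ whose kernels need be neither smooth nor symmetric. The constants stay bounded as $\sigma\to 2$. The main observation is that two subsolutions cannot cancel each other in a H\"older seminorm of small exponent, and it follows from the weak Harnack inequality at a single scale. No Liouville theorem, blow-up argument, or freezing of coefficients is needed.
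\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the interior Schauder estimate for the nonlocal Bellman equation
\begin{equation}\label{eq:main}
u_t=\inf_{a\in\cA}(L_au+f_a),\qquad
L_au(t,x)=\int_{\bR^d}\delta u(t,x,y)K_a(t,x,y)\,dy,
\end{equation}
of order $\sigma\in(0,2)$. Here $\cA$ is an arbitrary index set and
\[
\delta u(t,x,y)=u(t,x+y)-u(t,x)-\chi(y)\,y\cdot Du(t,x),
\]
where $\chi=0$ if $\sigma<1$, $\chi=1_{B_1}$ if $\sigma=1$, and $\chi=1$ if $\sigma>1$. The kernels are only measurable in $y$ and need not be even. They satisfy
\begin{equation}\label{eq:ell}
\frac{\lambda(2-\sigma)}{|y|^{d+\sigma}}\le K_a(t,x,y)\le\frac{\Lambda(2-\sigma)}{|y|^{d+\sigma}}
\end{equation}
and, in the case $\sigma=1$, the cancellation condition
\begin{equation}\label{eq:cancel}
\int_{\partial B_r}yK_a(t,x,y)\,dS_y=0\quad\text{for all } r>0.
\end{equation}

For concave equations of second order, the $C^{2,\alpha}$ estimate is due to Evans \cite{Ev82} and Krylov \cite{Kr82}, and H\"older data were treated by Safonov \cite{Sa88}. Caffarelli and Silvestre \cite{CS11} proved the nonlocal Evans--Krylov theorem for smooth symmetric kernels, and Jin and Xiong \cite{JX16} obtained Schauder estimates in that class. Serra \cite{Se15} handled rough symmetric kernels by means of a Liouville theorem and a blow-up argument. On the parabolic side, Chang-Lara and D\'avila \cite{CD14} studied smooth non-symmetric kernels, while Chang-Lara and Kriventsov \cite{CK15} reduced the rough symmetric case to the elliptic one through an estimate of $u_t$. The general case is the following result of Dong and Zhang \cite[Theorem 1.1]{DZ16}, and our purpose is to give a simpler proof of it.

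\begin{theorem}\label{thm:main}
Given $d\ge1$, $\sigma\in(0,2)$, and $0<\lambda\le\Lambda<\infty$, one can find $\hat\alpha\in(0,1)$, bounded away from zero as $\sigma\to2$, with the following property. Let $0<\alpha<\hat\alpha$ and $\sigma+\alpha\notin\mathbb{N}$. Suppose that the kernels satisfy \eqref{eq:ell}, that \eqref{eq:cancel} holds if $\sigma=1$, and that for some $A\ge0$,
\begin{equation}\label{eq:holderK}
|K_a(t,x,y)-K_a(t',x',y)|\le A\big(|x-x'|^\alpha+|t-t'|^{\alpha/\sigma}\big)\frac{\Lambda(2-\sigma)}{|y|^{d+\sigma}}.
\end{equation}
Suppose also that $C_0:=\sup_{a\in\cA}[f_a]_{\alpha/\sigma,\alpha;Q_1}<\infty$. Then every solution
\[
u\in C^{1+\alpha/\sigma,\sigma+\alpha}(Q_1)\cap C^{\alpha/\sigma,\alpha}((-1,0)\times\bR^d)
\]
of \eqref{eq:main} in $Q_1$ satisfies
\begin{equation}\label{eq:schauder}
[u]_{1+\alpha/\sigma,\sigma+\alpha;Q_{1/2}}\le C\big(\|u\|_{\alpha/\sigma,\alpha;(-1,0)\times\bR^d}+C_0\big).
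\end{equation}
The constant $C=C(d,\sigma,\lambda,\Lambda,\alpha,A)$ remains bounded as $\sigma\to2$.
\end{theorem}

Here $Q_r=(-r^\sigma,0)\times B_r$, and the parabolic H\"older norms are defined in Section \ref{sec:prelim}. The statement in \cite{DZ16} also asks that $\inf_af_a$ be bounded, which we shall not use.

The proof in \cite{DZ16} extends Serra's scheme. A Liouville theorem is proved by an iteration over scales, which combines the weak Harnack inequality, a H\"older estimate, and a local boundedness estimate for subsolutions. A blow-up argument then gives the estimate for translation invariant kernels, and variable kernels are reached by freezing coefficients. The same route through a Liouville theorem is taken in the elliptic setting in \cite{KL20}, in the monograph \cite[Section 3.5]{FR24}, and in the recent paper \cite{CRT26}. See also \cite{DJZ17} for a continuation of \cite{DZ16} to Dini data and drifts.

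Our argument is direct and has three steps. First we show that if $v$ and $w$ are subsolutions in $(-\infty,0)\times\bR^d$, up to an error measured by a number $N$, then their H\"older seminorms of order $\alpha$ satisfy
\begin{equation}\label{eq:idea}
(1-C_1\alpha)[v]_\alpha\le[v+w]_\alpha+CN,
\end{equation}
with $C_1$ independent of $\alpha$. Second, for $0\le\kappa\le1$ let $I_\kappa$ be the operator with kernel $(2-\sigma)\kappa(y)|y|^{-d-\sigma}$, and let $M=\sup_\kappa[I_\kappa u]_\alpha$. By concavity, $I_\kappa u$ and $I_{1-\kappa}u$ are subsolutions, so \eqref{eq:idea} bounds $[I_1u]_\alpha$ from below. Ellipticity bounds it from above, and we arrive at
\[
(1-C_1\alpha)M-CN\le[I_1u]_\alpha\le(1-\lambda/\Lambda)M+CN.
\]
For small $\alpha$ this forces $M\le CN$. The third step is a cutoff argument, in which the dependence of the kernels on $(t,x)$ contributes only a lower-order term to $N$.

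Several ingredients come from earlier work. The idea of splitting the fractional Laplacian of $u$ into two complementary subsolutions is due to Caffarelli and Silvestre \cite{CS10,CS11}. Adding up weak Harnack inequalities for several subsolutions is part of the classical proof of the Evans--Krylov theorem; see \cite[Section 17.4]{GT01}. Regularizing at a small scale and absorbing the error is in the spirit of Trudinger \cite{Tr86}. It was observed in \cite{Se15,DZ16} that first differences suffice when $\sigma=1$. What we add is the inequality \eqref{eq:idea}, the absorption argument based on it, and the regularization of $I_\kappa u$ by the semigroup of $I_\kappa$, which deals with the non-symmetry of the kernels and the low regularity of $f_a$ at once. The only regularity theorem that we quote is the weak Harnack inequality of Schwab and Silvestre \cite{SS16} for equations with measurable kernels, which is also an input in \cite{DZ16}.

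Section \ref{sec:prelim} fixes the notation and records the standard facts we use. The inequality \eqref{eq:idea} is proved in Section \ref{sec:pairs}, and Theorem \ref{thm:main} in Section \ref{sec:schauder}. For completeness, the appendix contains the proof of a classical lemma on H\"older spaces.

\section{Notation and preliminary results}\label{sec:prelim}

We write $z=(t,x)$, $|z|=\max(|t|^{1/\sigma},|x|)$, and
\[
Q_r(z)=(t-r^\sigma,t)\times B_r(x),\qquad \bR^{d+1}_0=(-\infty,0)\times\bR^d.
\]
The norm of $C^{\alpha/\sigma,\alpha}(Q)$, whose index we shorten to $\alpha$ from now on, is
\[
\|v\|_{\alpha;Q}=\|v\|_{L_\infty(Q)}+[v]_{\alpha;Q},\qquad
[v]_{\alpha;Q}=\sup_{z\ne z'\in Q}\frac{|v(z)-v(z')|}{|z-z'|^\alpha}.
\]
The domain is omitted when it is $\bR^{d+1}_0$. Two points with $|z-z'|=r$ lie in the closure of one cylinder of radius $r$, and $|z-z'|\le 2r$ for any two points of such a cylinder. Hence
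\begin{equation}\label{eq:osc}
[v]_\alpha\le\sup_{r>0,\ z\in\bR^{d+1}_0}r^{-\alpha}\osc_{Q_r(z)}v\le2^\alpha[v]_\alpha.
\end{equation}

Throughout the paper $\sigma+\alpha\notin\mathbb{N}$ and $0<\alpha<\alpha_0$, where $\alpha_0=1/2$ if $\sigma\ge1$ and $\alpha_0=\min(\sigma/2,1-\sigma)$ if $\sigma<1$. Let $m$ be the integer part of $\sigma+\alpha$, so that $m=0$ exactly when $\sigma<1$. With $[\,\cdot\,]^x$ and $[\,\cdot\,]^t$ denoting H\"older seminorms in $x$ alone and in $t$ alone, we set
\begin{equation}\label{eq:seminorm}
[u]_{1+\alpha/\sigma,\sigma+\alpha;Q}=[u_t]_{\alpha;Q}+[D^mu]^x_{\sigma+\alpha-m;Q}
+\sum_{i=1}^m[D^iu]^t_{(\sigma+\alpha-i)/\sigma;Q}.
\end{equation}
The space $C^{1+\alpha/\sigma,\sigma+\alpha}(Q)$ consists of the bounded functions for which this is finite. When $Q$ is a cylinder $Q_r$ or $\bR^{d+1}_0$, the first two terms in \eqref{eq:seminorm} control the last sum. To see this, apply the interpolation inequality
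\[
\|D^iw\|_{L_\infty}\le C\big(l^{\alpha-i}[w]_{C^\alpha}+l^{\sigma+\alpha-i}[w]_{C^{\sigma+\alpha}}\big)
\]
to $w=u(t,\cdot)-u(t',\cdot)$ with $l=|t-t'|^{1/\sigma}$.

The letter $C$ denotes constants depending on $d,\sigma,\lambda,\Lambda,\alpha$, and in Section \ref{sec:local} also on $A$. Constants written $C_*$ depend only on $d,\sigma,\lambda,\Lambda$, and \emph{not on $\alpha$}. Both may change from line to line, and both stay bounded as $\sigma\to2$ with the other parameters fixed. In checking this, note that $m=2$ and $\sigma+\alpha-2\in[\alpha/2,\alpha]$ once $\sigma\ge2-\alpha/2$.

For a bounded measurable function $k$ on $\bR^d$, define
\[
I_ku(z)=\int_{\bR^d}\delta u(z,y)k(y)\,\nu(dy),\qquad \nu(dy)=\frac{2-\sigma}{|y|^{d+\sigma}}\,dy.
\]
The normalization gives $\int_{B_1}|y|^2\,d\nu=d|B_1|$ for every $\sigma$. Let $\cK$ be the set of measurable $k$ with $\lambda\le k\le\Lambda$ which, if $\sigma=1$, also satisfy $\int_{B_R\setminus B_r}yk\,d\nu=0$ for all $0<r<R$. This set is sequentially compact in the weak-$*$ topology of $L_\infty$. The extremal operators
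\[
\cM^+u=\sup_{k\in\cK}I_ku,\qquad \cM^-u=\inf_{k\in\cK}I_ku
\]
commute with translations and are homogeneous of order $\sigma$ under dilations.

Here is the weak Harnack inequality \cite[Theorem 6.1]{SS16}, dilated by a factor of $4$.

\begin{proposition}\label{prop:harnack}
Let $\phi$ be bounded, continuous, and nonnegative in $[-4^\sigma,0]\times\bR^d$. Suppose that $\phi_t-\cM^-\phi\ge-b$ holds classically in $\overline{Q_4}$, where $b\ge0$ is a constant. Then, with $\tilde Q=(-4^\sigma,-2^\sigma)\times B_1$,
\[
\Big(\int_{\tilde Q}\phi^{\epsilon_0}\,dx\,dt\Big)^{1/\epsilon_0}\le C_*\Big(\inf_{Q_1}\phi+b\Big).
\]
The exponent $\epsilon_0=\epsilon_0(d,\sigma,\lambda,\Lambda)\in(0,1)$ is bounded away from zero as $\sigma\to2$.
\end{proposition}

Our kernels satisfy the conditions (A1)--(A4) of \cite{SS16} with $\lambda$ and $\Lambda$ changed by dimensional factors, and with $\Lambda$ further divided by $|1-\sigma|$ if $\sigma\ne1$. For $\sigma=1$, (A4) follows from the cancellation condition in the definition of $\cK$.

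The next lemma is well known; a proof is included in the appendix.

\begin{lemma}\label{lem:linear}
Let $\sigma\ne1$, and let $u\in C^{1+\alpha/\sigma,\sigma+\alpha}(\bR^{d+1}_0)$ vanish outside a bounded set. Then

(i) $[I_\kappa u]_\alpha\le C[u]_{1+\alpha/\sigma,\sigma+\alpha}$ for all measurable $\kappa$ with $|\kappa|\le1$;

(ii) $[u]_{1+\alpha/\sigma,\sigma+\alpha}\le C\big([u_t]_\alpha+[I_1u]_\alpha\big)$.
\end{lemma}

\section{An estimate for pairs of subsolutions}\label{sec:pairs}

Since the data are only H\"older continuous, derivatives of order $\sigma$ of a solution are subsolutions only after a regularization. This suggests the following definition. For $N\ge0$, let $\cS(N)$ be the set of $v\in C^{\alpha/\sigma,\alpha}(\bR^{d+1}_0)$ such that for every $\rho>0$ there is $v_\rho\in C^{1+\alpha/\sigma,\sigma+\alpha}(\bR^{d+1}_0)$ with
\begin{equation}\label{eq:S}
|v_\rho-v|\le\rho^\alpha[v]_\alpha,\qquad
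\partial_tv_\rho-\cM^+v_\rho\le N\rho^{\alpha-\sigma}\qquad\text{in }\bR^{d+1}_0.
\end{equation}

\begin{theorem}\label{thm:pairs}
There is $C_1=C_1(d,\sigma,\lambda,\Lambda)>0$, bounded as $\sigma\to2$, such that for all $v,w\in\cS(N)$,
\[
(1-C_1\alpha)[v]_\alpha\le[v+w]_\alpha+CN.
\]
\end{theorem}

The reason is that, starting from a well chosen cylinder, the suprema of $v$ and $w$ grow very slowly with the radius. The weak Harnack inequality then produces a point at which both functions are close to their suprema.

\begin{proof}
\emph{Step 1. Choice of a cylinder.} Define
\[
\omega(Q)=\sup_Qv+\sup_Qw-\inf_Q(v+w),\qquad
\Theta=\sup_{r>0,\ z\in\bR^{d+1}_0}r^{-\alpha}\omega(Q_r(z)).
\]
Because $\inf v+\inf w\le\inf(v+w)\le\inf v+\sup w$, and likewise with $v$ and $w$ interchanged, we have
\[
\max\Big(\osc_Qv,\ \osc_Qw\Big)\le\omega(Q)\le\osc_Qv+\osc_Qw.
\]
Thus $\max([v]_\alpha,[w]_\alpha)\le\Theta<\infty$ by \eqref{eq:osc}. Pick a cylinder with
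\[
r^{-\alpha}\omega(Q_r(t_0,x_0))\ge(1-\alpha)\Theta.
\]
Replace $v$ by $r^{-\alpha}v(t_0+r^\sigma t,x_0+rx)$, replace $v_\rho$ by the same transform of $v_{r\rho}$, and do likewise for $w$. The new functions are defined in a half space containing the closure of $\bR^{d+1}_0$, and in that half space the seminorms, $\Theta$, and \eqref{eq:S} are unchanged. We may therefore assume that
\begin{equation}\label{eq:extremal}
\omega(Q_1)\ge(1-\alpha)\Theta.
\end{equation}
Each of the three terms $\sup_Qv$, $\sup_Qw$, and $-\inf_Q(v+w)$ increases with $Q$. Consequently, for $R\ge1$,
\begin{equation}\label{eq:growth}
\sup_{Q_R}v-\sup_{Q_1}v\le\omega(Q_R)-\omega(Q_1)\le(R^\alpha-1+\alpha)\Theta.
\end{equation}

\emph{Step 2. The weak Harnack inequality.} Take $\rho=\alpha^{1/\alpha}$, so that $|v_\rho-v|\le\alpha\Theta$, and set
\[
V=\sup_{Q_1}v+(8^\alpha-1+2\alpha)\Theta-v_\rho.
\]
Then $V_t-\cM^-V\ge-CN$ by \eqref{eq:S}, and
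\begin{equation}\label{eq:V}
V\ge\sup_{Q_1}v-v,\qquad \inf_{Q_1}V\le(8^\alpha-1+3\alpha)\Theta\le C_*\alpha\Theta.
\end{equation}
By \eqref{eq:growth} with $R=\max(8,|x|)$, the negative part of $V$ satisfies
\[
V^-(t,x)\le\Theta\,(|x|^\alpha-8^\alpha)^+\quad\text{for }-8^\sigma\le t\le0.
\]
In particular $V^-=0$ in $\overline{Q_8}$. If $|x|\le4$ and $|x+y|>8$, then $|y|>4$ and $|x+y|\le2|y|$. Hence in $\overline{Q_4}$,
\[
\cM^+V^-\le\Lambda\Theta\int_{|y|>4}\big((2|y|)^\alpha-1\big)\,d\nu\le C_*\alpha\Theta,
\]
where we used $s^\alpha-1\le\alpha s^{\sigma/2}\log s$ for $s\ge1$. It follows that $V^+=V+V^-$ satisfies
\[
\partial_tV^+-\cM^-V^+\ge V_t-\cM^-V-\cM^+V^-\ge-CN-C_*\alpha\Theta\quad\text{in }\overline{Q_4}.
\]
Proposition \ref{prop:harnack} and \eqref{eq:V} now give
\[
\Big(\int_{\tilde Q}V^{\epsilon_0}\,dx\,dt\Big)^{1/\epsilon_0}\le C_*\alpha\Theta+CN.
\]
The same bound holds for the function $W$ built in the same way from $w$.

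\emph{Step 3. Adding the two bounds.} Since $(V+W)^{\epsilon_0}\le V^{\epsilon_0}+W^{\epsilon_0}$ in $\tilde Q\subset Q_4$, Step 2 and the first inequality in \eqref{eq:V} yield
\[
\sup_{Q_1}v+\sup_{Q_1}w-\sup_{Q_4}(v+w)\le\inf_{\tilde Q}(V+W)\le C_*\alpha\Theta+CN.
\]
Together with \eqref{eq:extremal} and \eqref{eq:osc}, this gives
\[
(1-\alpha)\Theta\le\osc_{Q_4}(v+w)+C_*\alpha\Theta+CN
\le8^\alpha[v+w]_\alpha+C_*\alpha\Theta+CN.
\]
Dividing by $8^\alpha$ and using $8^{-\alpha}\ge1-\alpha\log8$, we get $(1-C_1\alpha)\Theta\le[v+w]_\alpha+CN$. Since $[v]_\alpha\le\Theta$, and the assertion is trivial when $C_1\alpha\ge1$, the theorem follows.
\end{proof}

\section{The Schauder estimate}\label{sec:schauder}

We now fix
\[
\theta=\lambda/\Lambda,\qquad \hat\alpha=\min\big(\alpha_0,\ \theta/(2C_1)\big),
\]
and assume that $\alpha<\hat\alpha$. Theorem \ref{thm:pairs} then implies
\begin{equation}\label{eq:pairs}
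(1-\theta/2)[v]_\alpha\le[v+w]_\alpha+CN\quad\text{for all }v,w\in\cS(N).
\end{equation}

\subsection{An estimate in the whole space}

The equation will be used only through the one-sided inequality \eqref{eq:support} below. It reflects the fact that a control which is optimal at $z$ is still admissible at $z'$.

\begin{theorem}\label{thm:global}
Let $u\in C^{1+\alpha/\sigma,\sigma+\alpha}(\bR^{d+1}_0)$ vanish outside a bounded set. Suppose that for each $z\in\bR^{d+1}_0$ there is $k=k_z\in\cK$ such that
\begin{equation}\label{eq:support}
(u_t-I_ku)(z')-(u_t-I_ku)(z)\le N|z'-z|^\alpha\quad\text{for all }z'\in\bR^{d+1}_0.
\end{equation}
Then $[u]_{1+\alpha/\sigma,\sigma+\alpha}\le CN$.
\end{theorem}

We begin by finding the subsolutions to which \eqref{eq:pairs} will be applied.

\begin{lemma}\label{lem:sub}
Let $u$ be as in Theorem \ref{thm:global}.

(i) We have $\pm u_t\in\cS(N)$. If $\sigma=1$, then also $\pm D_iu\in\cS(N)$ for $i=1,\dots,d$.

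(ii) If $\sigma\ne1$, then $I_\kappa u\in\cS(CN)$ for all measurable $\kappa$ with $0\le\kappa\le1$.
\end{lemma}

\begin{proof}
(i) For $\zeta_1,\zeta_2\in(-\infty,0]\times\bR^d$, let $U(z)=u(z+\zeta_1)-u(z+\zeta_2)$. Using \eqref{eq:support} with $k=k_{z+\zeta_2}$, we see that
\[
(U_t-\cM^+U)(z)\le(U_t-I_kU)(z)\le N|\zeta_1-\zeta_2|^\alpha.
\]
Hence \eqref{eq:S} holds for $v=\pm u_t$ with $v_\rho=\pm\rho^{-\sigma}\big(u(t,x)-u(t-\rho^\sigma,x)\big)$. When $\sigma=1$, it holds for $v=\pm D_iu$ with $v_\rho=\pm\rho^{-1}\big(u(t,x+\rho e_i)-u(t,x)\big)$.

(ii) We again use a difference quotient, this time along the semigroup generated by $I_\kappa$. The symbol of $I_\kappa$ is
\[
\psi(\xi)=\int_{\bR^d}\big(e^{i\xi\cdot y}-1-i\chi(y)\,\xi\cdot y\big)\kappa(y)\,\nu(dy).
\]
Splitting the integral at $|y|=1/|\xi|$ and using $\sigma\neq1$, we get $|\psi(\xi)|\le C|\xi|^\sigma$. The measure $\kappa\,d\nu$ is nonnegative and integrates $\min(1,|y|^2)$. By the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato}, for each $s>0$ there is therefore a probability measure $\mu_s$ on $\bR^d$ with $\int e^{i\xi\cdot y}\mu_s(dy)=e^{s\psi(\xi)}$. From the identity $|y|^\alpha=c_{d,\alpha}\int(1-\cos(\xi\cdot y))|\xi|^{-d-\alpha}\,d\xi$ and $\alpha<\sigma$, we obtain
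\[
\int_{\bR^d}|y|^\alpha\mu_s(dy)\le c_{d,\alpha}\int_{\bR^d}\frac{\min(2,Cs|\xi|^\sigma)}{|\xi|^{d+\alpha}}\,d\xi\le Cs^{\alpha/\sigma}.
\]
Given $\rho>0$, we can thus choose $s>0$ so that
\begin{equation}\label{eq:moment}
s^{-1}\le C\rho^{-\sigma},\qquad\int_{\bR^d}|y|^\alpha\mu_\tau(dy)\le\rho^\alpha\quad\text{for }0<\tau\le s.
\end{equation}

Let $v=I_\kappa u$, which is bounded and, by Lemma \ref{lem:linear}\,(i), H\"older continuous. Write $P_\tau g(t,x)=\int g(t,x+y)\,\mu_\tau(dy)$ and define
\[
v_\rho:=\frac{P_su-u}{s}=\frac1s\int_0^sP_\tau v\,d\tau.
\]
The second equality holds because, for fixed $t$, both sides are continuous integrable functions of $x$ with Fourier transform $s^{-1}(e^{s\psi}-1)\hat u$. (Here $\iint|\delta u|\,d\nu\,dx<\infty$, as $u$ has bounded support.) The second expression and \eqref{eq:moment} give $|v_\rho-v|\le\rho^\alpha[v]_\alpha$. The first shows that $v_\rho$ is as regular as $u$. Since $P_s$ commutes with $\partial_t-I_k$, it also shows that at $z=(t,x)$, with $k=k_z$,
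\begin{align*}
\partial_tv_\rho-\cM^+v_\rho
&\le\frac1s\int_{\bR^d}\big((u_t-I_ku)(t,x+y)-(u_t-I_ku)(t,x)\big)\,\mu_s(dy)\\
&\le s^{-1}N\rho^\alpha\le CN\rho^{\alpha-\sigma}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Applying \eqref{eq:pairs} to $v=u_t$ and $w=-u_t$, we obtain
\begin{equation}\label{eq:ut}
[u_t]_\alpha\le CN.
\end{equation}
If $\sigma=1$, we get $[D_iu]_\alpha\le CN$ in the same way, and nothing more is required.

Let $\sigma\ne1$ and $M=\sup_{0\le\kappa\le1}[I_\kappa u]_\alpha$, which is finite by Lemma \ref{lem:linear}\,(i). We apply \eqref{eq:pairs} to $v=I_\kappa u$ and $w=I_{1-\kappa}u$ and take the supremum over $\kappa$ to get
\begin{equation}\label{eq:lower}
(1-\theta/2)M\le[I_1u]_\alpha+CN.
\end{equation}
Next, take any $z,z'\in\bR^{d+1}_0$ and let $k=k_z$. By \eqref{eq:support} and \eqref{eq:ut},
\[
I_ku(z)-I_ku(z')\le CN|z-z'|^\alpha.
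\]
Since $I_1=\Lambda^{-1}I_k+I_{1-k/\Lambda}$ and $0\le1-k/\Lambda\le1-\theta$, it follows that
\[
I_1u(z)-I_1u(z')\le\big(CN+(1-\theta)M\big)|z-z'|^\alpha.
\]
As $z$ and $z'$ are arbitrary,
\begin{equation}\label{eq:upper}
[I_1u]_\alpha\le(1-\theta)M+CN.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper}, we find that $[I_1u]_\alpha\le M\le CN$. The theorem now follows from \eqref{eq:ut} and Lemma \ref{lem:linear}\,(ii).
\end{proof}

\subsection{The interior estimate}\label{sec:local}

Let $u$ be as in Theorem \ref{thm:main}. We set $u(t,x)=u(-1+,x)$ for $t\le-1$, so that $\|u\|_\alpha$ is the norm on the right-hand side of \eqref{eq:schauder}. Fix $1/2\le r<R\le1$ and put $h=(R-r)/3$. Choose a smooth function $\eta$ on $\bR^{d+1}_0$ with $0\le\eta\le1$, equal to $1$ in $Q_r$ and to $0$ outside $Q_{r+h}$, whose derivatives in $(t,x)$ of order $i\le3$ are bounded by $Ch^{-i}$. We shall apply Theorem \ref{thm:global} to $\eta u$.

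Let $\gamma$ be the midpoint of $\max(\sigma,m)$ and $\sigma+\alpha$. All errors will be bounded in terms of the lower-order quantity
\[
Z=\|u\|_\alpha+\|u_t\|_{L_\infty(Q_R)}+\sup_{-R^\sigma<t<0}\|u(t,\cdot)\|_{C^\gamma(B_R)}+1_{\sigma>1}\|Du\|_{\alpha;Q_R}.
\]
On a ball or an interval of size comparable to $1$, we have the interpolation inequality (see \cite[Section 3.2]{Kr96})
\[
\|g\|_{C^\beta}\le\epsilon[g]_{C^{\beta'}}+C\epsilon^{-\beta/(\beta'-\beta)}\|g\|_{L_\infty},\qquad0\le\beta<\beta',\quad0<\epsilon<1.
\]
We apply it in $t$ to $u$ (and to $Du$ if $\sigma>1$), and then in $x$ to $u$. This gives
\begin{equation}\label{eq:interp}
Z\le\epsilon[u]_{1+\alpha/\sigma,\sigma+\alpha;Q_R}+C\epsilon^{-p}\|u\|_\alpha,\qquad0<\epsilon<1,
\end{equation}
with an exponent $p=p(\sigma,\alpha)$ that stays bounded as $\sigma\to2$.

\begin{lemma}\label{lem:cutoff}
(i) In $Q_{r+h}$ we have $|u_t|+\int_{\bR^d}|\delta u|\,d\nu\le Ch^{-2}Z$.

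(ii) For every $k\in\cK$,
\[
(\partial_t-I_k)(\eta u)=\eta\,(u_t-I_ku)+g_k\quad\text{in }\bR^{d+1}_0,\qquad[g_k]_\alpha\le Ch^{-3}Z,
\]
where $\eta\,(u_t-I_ku)$ is understood to be zero outside $Q_{r+h}$.
\end{lemma}

\begin{proof}
(i) We have $|\delta u|\le CZ|y|^{\min(\gamma,2)}$ for $|y|<h$, and $|\delta u|\le CZ(1+\chi(y)|y|)$ for $|y|\ge h$. Integrating these bounds gives the assertion.

(ii) Write $\Delta_yu(t,x)=u(t,x+y)-u(t,x)$. The product rule $\delta(\eta u)=\eta\,\delta u+u\,\delta\eta+\Delta_y\eta\,\Delta_yu$ gives the identity with
\[
g_k=u\,(\eta_t-I_k\eta)-\int_{\bR^d}\Delta_y\eta\,\Delta_yu\,k(y)\,\nu(dy).
\]
The function $\eta_t-I_k\eta$ and its first derivatives are bounded by $Ch^{-3}$, so the first term has the required bound. For $|y|\ge h$ we have $\|\Delta_y\eta\,\Delta_yu\|_\alpha\le Ch^{-1}Z$, and $\nu(B_h^c)\le Ch^{-2}$. For $|y|<h$, the function $\Delta_y\eta$ vanishes outside $Q_{r+2h}$, and $\|\Delta_y\eta\|_\alpha\le Ch^{-2}|y|$. Moreover,
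\[
\|\Delta_yu\|_{\alpha;Q_{r+2h}}\le CZ|y|^\beta,\qquad
\beta=\begin{cases}0&\text{if }\sigma<1,\\ 1/2&\text{if }\sigma=1,\\ 1&\text{if }\sigma>1.\end{cases}
\]
For $\sigma\ne1$ this is immediate from the definition of $Z$. For $\sigma=1$, $u$ is Lipschitz in $Q_R$ with constant $CZ$, so $|\Delta_yu|\le CZ|y|$ and
\[
|\Delta_yu(z)-\Delta_yu(z')|\le CZ\min(|y|,|z-z'|)\le CZ|y|^{1/2}|z-z'|^\alpha.
\]
Thus $\|\Delta_y\eta\,\Delta_yu\|_\alpha\le Ch^{-2}Z|y|^{1+\beta}$ for $|y|<h$. Since $\int_{B_1}|y|^{1+\beta}\,d\nu\le C$ in all three cases, the bound for $g_k$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. The optimal kernel.} Write $K_a(z,y)\,dy=k_a(z,y)\,\nu(dy)$. By \eqref{eq:ell}--\eqref{eq:holderK}, we have $k_a(z,\cdot)\in\cK$ and $|k_a(z,y)-k_a(z',y)|\le2A\Lambda|z-z'|^\alpha$. Fix $z\in Q_{r+h}$. For $a\in\cA$, $k=k_a(z,\cdot)$, and $z'\in Q_{r+h}$, the equation and Lemma \ref{lem:cutoff}\,(i) give
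\[
(u_t-I_ku)(z')\le f_a(z')+(L_a-I_k)u(z')\le f_a(z)+(C_0+Ch^{-2}Z)|z'-z|^\alpha.
\]
Let $a$ run through a minimizing sequence for the infimum in \eqref{eq:main} at the point $z$, so that $f_a(z)-(u_t-I_ku)(z)\to0$. Along a subsequence, $k_a(z,\cdot)$ converges weakly-$*$ to some $k_z\in\cK$. Since $\delta u(z',\cdot)\in L_1(\nu)$ for every $z'\in Q_{r+h}$, we may pass to the limit. Thus $G:=u_t-I_{k_z}u$ satisfies
\begin{equation}\label{eq:G}
G(z')-G(z)\le(C_0+Ch^{-2}Z)|z'-z|^\alpha\quad\text{for all }z'\in Q_{r+h}.
\end{equation}
For $z\notin Q_{r+h}$ we take $k_z\equiv\lambda$ and define $G$ by the same formula. In either case, $|G|\le Ch^{-2}Z$ in $Q_{r+h}$ by Lemma \ref{lem:cutoff}\,(i).

\emph{Step 2. Verification of \eqref{eq:support}.} We claim that for all $z,z'\in\bR^{d+1}_0$, with $G$ associated with $z$ as above,
\[
(\eta G)(z')-(\eta G)(z)\le(C_0+Ch^{-3}Z)|z'-z|^\alpha.
\]
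If both points are in $Q_{r+h}$, the left-hand side equals
\[
\eta(z')\big(G(z')-G(z)\big)+\big(\eta(z')-\eta(z)\big)G(z),
\]
and we use \eqref{eq:G}, $0\le\eta\le1$, and $[\eta]_\alpha\le Ch^{-1}$. Otherwise $\eta$ vanishes at one of the two points, and the left-hand side is at most $|\eta(z')-\eta(z)|\sup_{Q_{r+h}}|G|$. This proves the claim. In view of Lemma \ref{lem:cutoff}\,(ii), the function $\eta u$ satisfies the hypotheses of Theorem \ref{thm:global} with $N=C_0+Ch^{-3}Z$.

\emph{Step 3. Absorption.} Put $\Phi(r)=[u]_{1+\alpha/\sigma,\sigma+\alpha;Q_r}$. Theorem \ref{thm:global} gives $\Phi(r)\le CC_0+Ch^{-3}Z$. Taking $\epsilon$ to be a small multiple of $h^3$ in \eqref{eq:interp}, we obtain, with $q=3(p+1)$,
\[
\Phi(r)\le\tfrac12\Phi(R)+C(R-r)^{-q}\big(\|u\|_\alpha+C_0\big)\quad\text{for }\tfrac12\le r<R\le1.
\]
We finish with the usual iteration (cf.\ \cite{GG82}). Let $r_n=1-\frac12(2/3)^{n/q}$, so that $r_0=1/2$ and $(r_{n+1}-r_n)^{-q}\le C(3/2)^n$. Then
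\[
\Phi(1/2)\le2^{-n}\Phi(1)+C\big(\|u\|_\alpha+C_0\big)\sum_{j=0}^{n-1}(3/4)^j.
\]
Since $\Phi(1)<\infty$, letting $n\to\infty$ gives \eqref{eq:schauder}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
(i) We may assume that $[u]_{1+\alpha/\sigma,\sigma+\alpha}=1$. Let $l=|z-z'|$ and $E(y)=|\delta u(z,y)-\delta u(z',y)|$. It suffices to show that $\int E\,d\nu\le Cl^\alpha$, and to do so when $z$ and $z'$ differ only in $t$ or only in $x$.

For $|y|\le l$, Taylor's formula gives $E\le C|y|^{\sigma+\alpha}$ if $m\le1$, and $E\le C|y|^2l^{\sigma+\alpha-2}$ if $m=2$. Hence $\int_{B_l}E\,d\nu\le Cl^\alpha$.

Now let $|y|>l$. If the points differ only in $t$, the bounds on $[u_t]_\alpha$ and $[Du]^t_{(\sigma+\alpha-1)/\sigma}$ give
\[
E\le l^\sigma|y|^\alpha+C1_{\sigma>1}l^{\sigma+\alpha-1}|y|.
\]
If they differ only in $x$, then $E\le2l^{\sigma+\alpha}$ when $\sigma<1$, and
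\[
E\le C\big(l|y|^{\sigma+\alpha-1}+l^{\sigma+\alpha-1}|y|\big)
\]
when $\sigma>1$. Indeed, $C|y|^{\sigma+\alpha-1}$ bounds the $x$-gradient of $\delta u$ if $m=2$. If $m=1$, it bounds the $x$-gradient of $u(t,x+y)-u(t,x)$, while $y\cdot Du$ changes by at most $Cl^{\sigma+\alpha-1}|y|$. Because $\alpha<\min(\sigma,1)$, the $\nu$-integral of each of these bounds over $\{|y|>l\}$ is at most $Cl^\alpha$.

(ii) By the remark following \eqref{eq:seminorm}, we only need to bound $[D^mu]^x_{\sigma+\alpha-m}$. We fix $t$ and suppress it from the notation. The symbol of $I_1$ is $-c|\xi|^\sigma$, where
\[
c=\int_{\bR^d}(1-\cos y_1)\,d\nu\ge\frac14\int_{B_1}y_1^2\,d\nu=\frac{|B_1|}4.
\]
Take $\varphi\in C_0^\infty(\bR^d\setminus\{0\})$ with $\sum_{j\in\mathbb{Z}}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$, and define $u_j$ by $\hat u_j=\varphi(2^{-j}\cdot)\hat u$. Since $D^mu$ is continuous and compactly supported, $D^mu=\sum_jD^mu_j$ pointwise. Let $\Gamma$ be the Schwartz function with $\hat\Gamma=-c^{-1}|\xi|^{-\sigma}\varphi$. Then
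\[
D^iu_j(x)=2^{j(i-\sigma)}\int_{\bR^d}D^i\Gamma(y)\big(I_1u(x-2^{-j}y)-I_1u(x)\big)\,dy,
\]
because $\Gamma$ and its derivatives have integral zero. Therefore
\[
|D^iu_j|\le C2^{j(i-\sigma-\alpha)}[I_1u]_\alpha\quad\text{for }i=m,\,m+1.
\]
Since $0<\sigma+\alpha-m<1$, we conclude that
\begin{align*}
|D^mu(x)-D^mu(x')|&\le C[I_1u]_\alpha\sum_{j\in\mathbb{Z}}2^{j(m-\sigma-\alpha)}\min(1,2^j|x-x'|)\\
&\le C[I_1u]_\alpha|x-x'|^{\sigma+\alpha-m}.\qedhere
\end{align*}
\end{proof}

\end{document}
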